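\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\cov}{\mathbb{C}ov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bk}{\bar\kappa}

\begin{document}

\title[Pickands constants via coupling]{Pickands constants beyond the Brownian case: a lower bound via coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an explicit lower bound for the Pickands constant $\cH_\alpha$, $\alpha\in(1,2)$. It shows that the long-conjectured formula $\cH_\alpha=1/\Gamma(1/\alpha)$ is too small for every $\alpha\in(1,\frac43]$, for $\alpha=\frac32$, and for $\alpha$ close to $2$. The other values in $(1,2)$ are not decided here. The proof combines an exact representation of $\cH_\alpha$ on a single finite interval with a coupling between fractional Brownian motion and a Brownian motion with random drift. Additionally, we find the exact distribution, at all nonnegative levels, of the maximum of the stationary Gaussian process with covariance $1-|t|^\alpha$ over an interval of critical length.
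\end{abstract}

\maketitle

\section{Introduction}

Let $\{B_H(t):t\geq0\}$ be a fractional Brownian motion (fBm) with Hurst index $H=\alpha/2$, normalized by $\e(B_H(t)-B_H(s))^2=|t-s|^\alpha$. This paper is concerned with the Pickands constant
\begin{equation}\label{def:H}
\cH_\alpha:=\lim_{T\to\infty}\frac1T\,\e\exp\Big\{\sup_{t\in[0,T]}\big(\sqrt2B_H(t)-t^\alpha\big)\Big\}.
\end{equation}
Its importance comes from Pickands' theorem \cite{Pickands}: if $Z$ is a centred stationary Gaussian process whose covariance is $1-|t|^\alpha+o(|t|^\alpha)$ near $0$ and is smaller than $1$ on $(0,T]$, then
\begin{equation}\label{eq:pickands}
\p\Big(\sup_{[0,T]}Z>u\Big)\sim\cH_\alpha Tu^{2/\alpha}\,\overline\Phi(u),\qquad u\to\infty,
\end{equation}
where $\overline\Phi$ is the standard normal tail. The two known values, $\cH_1=1$ and $\cH_2=1/\sqrt\pi$, led to the conjecture that $\cH_\alpha=1/\Gamma(1/\alpha)$ for all $\alpha$, see \cite{BM,DM}. Harper \cite{Harper} disproved it for sufficiently small $\alpha$. For $\alpha>1$ the question is delicate. The simulations of Dieker and Yakir \cite{DY} speak against the formula, but they exceed it by only a few percent, and the perturbative expansion at $\alpha=1$ in \cite{DRW} agrees with it to first order; see also \cite{BDR}. The rigorous bounds in \cite{Shao,Michna,DK,BMNZ} are much too far apart to detect such a difference. For instance, the lower bound of \cite{Michna} is at most a quarter of the conjectured value. We know of no published proof that the formula fails at a specified $\alpha>1$.

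In this work we prove that
\begin{equation}\label{eq:main}
\cH_\alpha>\frac1{\Gamma(1/\alpha)}\qquad\text{for all }\alpha\in(1,\tfrac43]\text{ and for }\alpha=\tfrac32 .
\end{equation}
The starting point is an idea of Bisewski \cite{B22}, who bounded the expected supremum of fBm from below by coupling the fBm with a Brownian motion and evaluating it at the time when the Brownian motion is maximal. Two steps are needed to bring this idea to bear on $\cH_\alpha$. First, we make the coupling more efficient by giving the Brownian motion a random drift, which absorbs the low frequencies of the fBm. Second, we remove the limit in \eqref{def:H}. We express both $\cH_\alpha$ and $\e\sup_{[0,1]}B_H$ through one nonnegative random variable, and the solution of a moment problem then turns a lower bound for the expected supremum into a lower bound for $\cH_\alpha$.

The resulting bound is valid for every $\alpha\in(1,2)$. We expect that the inequality in \eqref{eq:main} holds on this whole interval, but we do not prove it. Beyond \eqref{eq:main}, we establish it only in a left neighbourhood of $2$.

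The paper is arranged as follows. Section~\ref{s:prelim} introduces a stationary version of fBm and the coupling. The results are stated in Section~\ref{s:main}, where \eqref{eq:main} appears as Corollary~\ref{c:main}. In Section~\ref{s:num} we evaluate the bound at $\alpha=\frac32$. Section~\ref{s:proofs} contains the proofs. Appendix~\ref{a:special} collects facts about special functions, and Appendix~\ref{a:calc} contains the elementary estimates.

\section{Preliminaries}\label{s:prelim}

Throughout, $\alpha\in(1,2)$ and
\[
H=\frac\alpha2,\quad \delta=H-\frac12,\quad \beta=1+\delta,\quad x=1-\frac1\alpha,\quad \nu=\frac1H-1=1-2x .
\]
We also put
\[
G(z):=\frac{\Gamma(1-z)\Gamma(1+2z)}{\Gamma(1+z)},\qquad \vartheta:=\sqrt{G(-\delta)},
\]
and
\[
\cM_H:=\e\sup_{t\in[0,1]}B_H(t),\qquad \varrho_H:=H\sqrt{2\pi}\,\cM_H .
\]

\subsection{A stationary version of fractional Brownian motion}

Let $X:=\sqrt2B_H$ and
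\[
w(\lambda):=\e\exp\Big\{\lambda\max_{t\in[0,1]}\big(X(t)-\lambda t^\alpha\big)\Big\},\qquad\lambda\in\R .
\]
By self-similarity, the expectation in \eqref{def:H} equals $w(T^H)$. Negative values of $\lambda$ will be needed as well.

For a function $f$ on $[0,1]$, let $\ell_f$ be the affine function that agrees with $f$ at $0$ and $1$. If $f$ is H\"older continuous of an order greater than $\delta$, define
\begin{equation}\label{def:Lambda}
\Lambda(f):=\frac{f(0)+f(1)}2-c_\alpha\int_0^1\frac{f(t)-\ell_f(t)}{(t(1-t))^{(1+\alpha)/2}}\dd t,\qquad
c_\alpha:=-\frac{\Gamma(1-\frac\alpha2)}{2^\alpha\sqrt\pi\,\Gamma(\frac{1-\alpha}2)} .
\end{equation}
Note that $c_\alpha>0$, because $\alpha\in(1,2)$. The whole argument depends on this sign.

\begin{lemma}\label{l:Y}
The process $Y(t):=X(t)-\Lambda(X)$, $t\in[0,1]$, is stationary with covariance $\vartheta^2/2-|t|^\alpha$, and $\Lambda(Y)=0$. For $0\le s<t\le1$ and $\lambda\in\R$,
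\begin{equation}\label{eq:tilt}
\e\exp\Big\{\lambda\max_{[s,t]}Y\Big\}=e^{\vartheta^2\lambda^2/4}\,w\big(\lambda(t-s)^H\big).
\end{equation}
In particular, $w$ is entire, $w(0)=1$ and $w'(0)=\sqrt2\cM_H$.
\end{lemma}

\begin{proof}
We use the classical identity \cite{PS31}
\[
\int_0^1\frac{|s-t|^a}{(t(1-t))^{(1+a)/2}}\dd t=\frac\pi{\cos(\pi a/2)},\qquad |a|<1,\quad s\in(0,1).
\]
Let $\Lambda_a$ be given by \eqref{def:Lambda} with $a$ in place of $\alpha$. For $a\in(0,1)$, $\Lambda_a$ is integration against the Beta$(\frac{1-a}2,\frac{1-a}2)$ law, so that
\[
\Lambda_a(|s-\cdot|^a)=\frac{\Gamma(\frac{1+a}2)\Gamma(1-\frac a2)}{2^a\sqrt\pi}.
\]
Both sides are analytic in the strip $0<\operatorname{Re}a<2$. Hence, by the duplication formula, $\Lambda(|s-\cdot|^\alpha)=\vartheta^2/2$ for $s\in(0,1)$, and by continuity for $s\in[0,1]$.

Since $\Lambda(1)=1$, we have $\Lambda(Y)=0$. Since $\cov(X(s),X(t))=s^\alpha+t^\alpha-|s-t|^\alpha$, we also have $\cov(\Lambda(X),X(s))=s^\alpha$ and $\e\Lambda(X)^2=\vartheta^2/2$. This gives the covariance of $Y$. By stationarity we may take $s=0$ in \eqref{eq:tilt}. The change of measure with density $\exp\{-\lambda\Lambda(X)-\vartheta^2\lambda^2/4\}$ adds the drift $-\lambda(\cdot)^\alpha$ to $X$, and \eqref{eq:tilt} follows from self-similarity.
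\end{proof}

\subsection{Coupling with a Brownian motion with random drift}\label{s:coupling}

For $k\ge1$ let $e_k(t):=2(1-\cos k\pi t)/(k\pi)^2$. Expanding the second derivative in a cosine series gives, for $a\in(1,2)$ and $t\in[0,1]$,
\begin{equation}\label{eq:fourier}
t^a=\frac a2t^2+\sum_{k\ge1}r_k(a)e_k(t),\qquad r_k(a):=a(a-1)\int_0^1u^{a-2}\cos(k\pi u)\dd u .
\end{equation}
The coefficients $r_k(a)$ are positive, see \eqref{eq:rk}. For $a=1$ the expansion holds with $r_k(1):=1$. Let $N,U_k,V_k$ be independent standard normal variables, and let $\xi_k(t):=(U_k\sin k\pi t+V_k(1-\cos k\pi t))/(k\pi)$. For $v\ge0$ and $t\in[0,1]$ put
\begin{equation}\label{def:coupling}
B_H(t):=\sqrt H\,Nt+\sum_{k\ge1}\sqrt{r_k(\alpha)}\,\xi_k(t),\qquad R(t):=\sqrt{v+\tfrac12}\,Nt+\sum_{k\ge1}\xi_k(t).
\end{equation}
The first process is an fBm; expansions of this kind are studied in \cite{Ndaoud}. The second satisfies $\e(R(t)-R(s))^2=|t-s|+v(t-s)^2$, so it has the law of a Brownian motion with an independent $\mathcal N(0,v)$ drift. Moreover, $\cov(B_H(t)-B_H(s),R(t)-R(s))=d_v(|t-s|)$, where
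\[
d_v(u):=\sqrt{H(v+\tfrac12)}\,u^2+\sum_{k\ge1}\sqrt{r_k(\alpha)}\,e_k(u).
\]
The following lemma, proved in Appendix~\ref{a:calc}, allows us to replace this series by a power function. Let
\[
\kappa^2:=\frac{\Gamma(2+2\delta)}{\Gamma(2+\delta)^2}\Big(1-\tan^2\frac{\pi\delta}2\Big).
\]

\begin{lemma}\label{l:rk}
If $\alpha\le\frac32$, then $r_k(\alpha)\ge(1-0.16\,\delta^2)\,\kappa^2\,r_k(\beta)^2$ for all $k\ge1$.
\end{lemma}

\section{Main results}\label{s:main}

We first evaluate the fBm in \eqref{def:coupling} at the time of the maximum of $R$.

\begin{proposition}\label{p:coupling}
For every $v\ge0$,
\begin{equation}\label{eq:coupling}
\varrho_H\ge H\int_0^1\frac{d_v(u)}{\sqrt{u+vu^2}}\,\frac{{\rm d}u}u .
\end{equation}
In particular,
\begin{itemize}
\item[(i)] if $\alpha\le\frac32$, $0\le\bk\le\kappa\sqrt{1-0.16\,\delta^2}$ and $c:=\sqrt{H(v+\frac12)}-\bk\beta/2$, then
\[
\varrho_H\ge\int_0^1Hu^{H-1}\,\frac{\bk+cu^{1-\delta}}{\sqrt{1+vu}}\dd u;
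\]
\item[(ii)] if $\alpha\le\frac43$, then $\varrho_H\ge(1+0.22\,x^2)^{-1}$.
\end{itemize}
\end{proposition}

In this notation the bound of \cite{B22} reads $\varrho_H\ge\kappa$. At $\alpha=\frac32$ it gives $0.926$, whereas item (i) gives $0.979$. Our argument needs this improvement.

We now connect $\cM_H$ with $\cH_\alpha$. For $y\in\R$ define
\[
F(y):=\int_0^\infty(e^{yu}-1)e^{-u^2}u^{-1-\nu}\dd u,\qquad K(y):=\int_0^\infty(e^{yu}-1)e^{-u^2}\dd u .
\]

\begin{proposition}\label{p:rep}
There is a random variable $\eta\ge0$ such that, for all $\lambda\in\R$,
\begin{equation}\label{eq:rep}
\varphi(\lambda):=\nu w'(\lambda)-\lambda w''(\lambda)=\nu\sqrt2\,\cM_H\,\e\exp\Big\{-\frac{\vartheta\lambda}2\,\eta-\frac{\vartheta^2\lambda^2}4\Big\}.
\end{equation}
It satisfies
\begin{equation}\label{eq:moments}
\e F(\eta)=\frac{\Gamma(1-\frac\nu2)}\nu,\qquad \e K(\eta)=\frac{\sqrt\pi}2\Big(\frac\vartheta{\nu\varrho_H}-1\Big),
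\end{equation}
and
\begin{equation}\label{eq:exact}
\cH_\alpha=\frac{\varrho_H\,\vartheta^\nu G(x)}{2\,\Gamma(1/\alpha)}\Big(1-\frac{\e F(-\eta)}{\e F(\eta)}\Big).
\end{equation}
\end{proposition}

The law of $\eta$ is unknown, but we can minimize \eqref{eq:exact} over all laws on $[0,\infty)$ that satisfy \eqref{eq:moments}. For $y>0$ let
\[
W(y):=\frac{F(y)+F(-y)}{F(y)-F(-y)} .
\]

\begin{proposition}\label{p:bound}
Let $0<\varrho\le\varrho_H$, and let $y>0$ satisfy
\begin{equation}\label{eq:cond}
\frac{2\Gamma(1-\frac\nu2)}{\sqrt\pi}\cdot\frac{K(y)}{F(y)}\ge\frac\vartheta\varrho-\nu .
\end{equation}
Then
\begin{equation}\label{eq:bound}
\cH_\alpha\ge\frac{\varrho\,\vartheta^\nu G(x)}{1+W(y)}\cdot\frac1{\Gamma(1/\alpha)} .
\end{equation}
\end{proposition}

Condition \eqref{eq:cond} holds for all large $y$. Taking for $\varrho$ the right-hand side of \eqref{eq:coupling}, we therefore obtain an explicit lower bound for each $\alpha\in(1,2)$. Its main consequence is the following.

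\begin{corollary}\label{c:main}
If $\alpha\in(1,\frac43]$ or $\alpha=\frac32$, then $\cH_\alpha>1/\Gamma(1/\alpha)$.
\end{corollary}

\subsection{Secondary results}

Proposition~\ref{p:rep} has two further consequences.

\subsubsection*{Behaviour as $\alpha\uparrow2$}
We have $F(-\eta)\le0$, and $\varrho_H\ge H$ because $\cM_H\ge\e B_H(1)^+$. Furthermore, $G(\frac12)=2$ and $\vartheta^2\sim1/(2(2-\alpha))$ as $\alpha\uparrow2$. Hence \eqref{eq:exact} yields the next statement.

\begin{corollary}
For all $\alpha\in(1,2)$ it holds that $\cH_\alpha\Gamma(1/\alpha)\ge\frac12H\vartheta^\nu G(x)$. As $\alpha\uparrow2$, the right-hand side equals $1+\frac{2-\alpha}4\log\frac1{2-\alpha}+O(2-\alpha)$, so it eventually exceeds $1$.
\end{corollary}

\subsubsection*{An exact version of Pickands' theorem}
By Lemma~\ref{l:Y} and rescaling, there is a centred stationary Gaussian process $Z$ with covariance $1-|t|^\alpha$ on $[0,T_\alpha]$, where $T_\alpha:=(2/\vartheta^2)^{1/\alpha}$. Let $D_\nu$ denote the parabolic cylinder function.

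\begin{corollary}\label{c:tube}
There is a constant $C_\alpha$ such that, for all $u\ge0$,
\[
\p\Big(\max_{[0,T_\alpha]}Z>u\Big)=C_\alpha\overline\Phi(u)+\frac{\cH_\alpha T_\alpha}{\sqrt{2\pi}}\,e^{-u^2/4}D_\nu(u).
\]
\end{corollary}

This is an analogue of the classical explicit formulas for the triangular covariance \cite{Slepian}, which corresponds to $\alpha=1$.

\section{Numerical evaluation}\label{s:num}

In this section we prove Corollary~\ref{c:main} for $\alpha=\frac32$. Here $\delta=\frac14$, $x=\nu=\frac13$ and $\kappa^2=0.85788\ldots$ We apply Proposition~\ref{p:coupling}(i) with $\bk=0.9215$ and $v=\frac32$, so that $c>0.6488$. The two integrals that occur are
\begin{align*}
\frac34\int_0^1\frac{u^{-1/4}\dd u}{\sqrt{1+vu}}&=\sqrt{\tfrac25}\;{}_2F_1(\tfrac12,1;\tfrac74;\tfrac35)>0.8027,\\
\frac34\int_0^1\frac{u^{1/2}\dd u}{\sqrt{1+vu}}&=\frac{3\big(\sqrt{v(1+v)}-\operatorname{arsinh}\sqrt v\big)}{4v^{3/2}}>0.3693 .
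\end{align*}
Thus we may take $\varrho=0.9792$. Since $\vartheta=1.14500\ldots$ and $G(\frac13)=1.36892\ldots$, we get
\[
\vartheta/\varrho-\nu<0.8360,\qquad \varrho\,\vartheta^\nu G(x)>1.4023 .
\]
Let $y=1.82$. The series defined in \eqref{def:OP} have the following values, with errors below $10^{-5}$:
\[
O_1=1.78753,\qquad O_x=1.23345,\qquad P_1=1.55654,\qquad P_x=1.28565 .
\]
With $q=0.71317\ldots$, formula \eqref{eq:W} gives $0.3996<W(y)<0.3997$. The left-hand side of \eqref{eq:cond2} exceeds $1.172$, while its right-hand side is below $1.171$. Hence Proposition~\ref{p:bound} applies, and
\[
\cH_{3/2}>0.7398>0.7385>1/\Gamma(\tfrac23).
\]
For comparison, the simulations in \cite{DY} indicate a value near $0.77$.

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Proposition~\ref{p:coupling}]
Fix $n$ and write $B_i:=B_H(i/n)$ and $R_i:=R(i/n)$ for $0\le i\le n$. Let $\tau$ be the index that maximizes $R_i$, and let $\gamma(u):=u+vu^2$. Gaussian integration by parts gives
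\[
\e\big(B_i\mathbf 1_{\{\tau=i\}}\big)=\sum_{j\ne i}\cov(B_i,R_i-R_j)\,\frac{\pi_{ij}}{\sqrt{2\pi\gamma(|i-j|/n)}},
\]
where $\pi_{ij}=\pi_{ji}:=\p(R_i=\max_lR_l\mid R_i=R_j)$. Summing over $i$, we obtain
\[
\e B_\tau=\sum_{k=1}^n\frac{d_v(k/n)}{\sqrt{2\pi\gamma(k/n)}}\sum_{i=0}^{n-k}\pi_{i,i+k}.
\]

We claim that the inner sum equals $1/k$. The argument is the cyclic shift argument behind the formulas of Kac \cite{Kac} and Spitzer \cite{Spitzer}. Condition on $R_i=R_{i+k}$, and split the increments of $R$ into the block of $k$ increments between $i$ and $i+k$ and the remaining $n-k$. The increments are exchangeable, so the joint law of these two groups does not depend on $i$ and is invariant under permutations of the block. The event in the definition of $\pi_{i,i+k}$ says that the partial sums of the block are nonpositive and that the walk formed by the remaining increments is maximal at $i$. Almost surely, exactly one of the $k$ cyclic shifts of the block has nonpositive partial sums. Hence $\pi_{i,i+k}$ is $1/k$ times the probability that the remaining walk is maximal at $i$, and the claim follows.

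Therefore
\[
\cM_H\ge\e B_\tau=\sum_{k=1}^n\frac{d_v(k/n)}{k\sqrt{2\pi\gamma(k/n)}} .
\]
By the Cauchy--Schwarz inequality $0\le d_v(u)\le u^H\sqrt{\gamma(u)}$, so these Riemann sums converge as $n\to\infty$, which proves \eqref{eq:coupling}. Lemma~\ref{l:rk} and \eqref{eq:fourier} with $a=\beta$ give $d_v(u)\ge\bk u^\beta+cu^2$, and item (i) follows. Item (ii) is deduced from (i) in Appendix~\ref{a:calc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rep}]
We differentiate with respect to both ends of the time interval. Differentiation with respect to one end is a familiar tool in the study of fBm, cf.\ \cite{Molchan}.

For $h\in(0,\frac12)$, let $M_0,M_1,M_2$ be the maxima of $Y$ over $[h,1-h]$, $[0,h]$ and $[1-h,1]$, respectively. Consider the measure
\[
\mu_h({\rm d}y):=(Hh)^{-2}\,\p(M_0\le y<M_1\wedge M_2)\dd y .
\]
Fix $\lambda\neq0$ and put $f(T):=w(\lambda T^H)$. By \eqref{eq:tilt},
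\begin{align*}
\lambda(Hh)^2\int e^{\lambda y}\mu_h({\rm d}y)
&=\e\Big(e^{\lambda(M_0\vee M_1)}+e^{\lambda(M_0\vee M_2)}-e^{\lambda(M_0\vee M_1\vee M_2)}-e^{\lambda M_0}\Big)\\
&=e^{\vartheta^2\lambda^2/4}\big(2f(1-h)-f(1)-f(1-2h)\big).
\end{align*}
Since $-f''(1)=H^2\lambda\varphi(\lambda)$, the Laplace transforms of $\mu_h$ converge to $e^{\vartheta^2\lambda^2/4}\varphi(\lambda)$ as $h\downarrow0$, for every $\lambda\ne0$. Consequently, $\mu_h$ converges weakly to a finite measure $\mu$ with this Laplace transform. Its total mass is $\varphi(0)=\nu\sqrt2\cM_H$.

Next we show that $\mu((0,\infty))=0$. Let $\Theta$ be the H\"older seminorm of $Y$ of order $\theta:=H-\frac14$; it has moments of all orders. Suppose that $M_0\le y<M_1\wedge M_2$. Then $Y$ takes the value $y$ both in $[0,h]$ and in $[1-h,1]$, so $|Y-y|\le\Theta h^\theta$ on these two intervals. It follows that $Y\le y+\Theta h^\theta$ and $\ell_Y\ge y-\Theta h^\theta$ on $[0,1]$. Together with the H\"older bound at the endpoints, this gives
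\[
Y(t)-\ell_Y(t)\le2\Theta\min\{h,t,1-t\}^\theta .
\]
Since $c_\alpha>0$, definition \eqref{def:Lambda} yields $0=\Lambda(Y)\ge y-C\Theta h^{1/4}$, where $C$ depends only on $\alpha$. Hence, for each $\ep>0$,
\[
\mu_h((\ep,\infty))\le(Hh)^{-2}\,\e\big(C\Theta h^{1/4}-\ep\big)^+\to0,\qquad h\downarrow0 .
\]
Thus $\mu$ is carried by $(-\infty,0]$, and \eqref{eq:rep} holds if $-\vartheta\eta/2$ has the law $\mu/\varphi(0)$.

We turn to the behaviour of $w$ at $\pm\infty$. By \eqref{eq:rep} we have $\varphi>0$, and
\[
\frac{{\rm d}^2}{{\rm d}T^2}\,w(\pm T^H)=\mp H^2T^{H-2}\varphi(\pm T^H).
\]
So $T\mapsto w(T^H)$ is concave, and by \eqref{def:H} its derivative tends to $\cH_\alpha$. The function
\[
T\mapsto w(-T^H)=\e\exp\Big\{-\max_{t\in[0,T]}\big(X(t)+t^\alpha\big)\Big\}
\]
is convex and nonincreasing. It is at most $\e\min\{1,e^{-X(T)-T^\alpha}\}=2\overline\Phi(T^H/\sqrt2)$, which tends to $0$. Therefore, as $\lambda\to\infty$,
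\begin{equation}\label{eq:limits}
H\lambda^{-\nu}w'(\lambda)\to\cH_\alpha,\qquad w(-\lambda)\to0,\qquad \lambda w'(-\lambda)\to0 .
\end{equation}

For $\lambda>0$, the definition of $\varphi$ gives
\[
\frac{{\rm d}}{{\rm d}\lambda}\Big(\lambda^{-\nu}\big(w'(\pm\lambda)-w'(0)\big)\Big)=\lambda^{-1-\nu}\big(\varphi(0)-\varphi(\pm\lambda)\big).
\]
We integrate this over $(0,\infty)$, using $\nu<1$ and \eqref{eq:limits}. We also integrate $\varphi(-\lambda)$ by parts. The outcome is
\[
\int_0^\infty\frac{\varphi(0)-\varphi(-\lambda)}{\lambda^{1+\nu}}\dd\lambda=0,\qquad
\int_0^\infty\varphi(-\lambda)\dd\lambda=\frac1H,\qquad
\int_0^\infty\frac{\varphi(0)-\varphi(\lambda)}{\lambda^{1+\nu}}\dd\lambda=\frac{\cH_\alpha}H .
\]
Now insert \eqref{eq:rep}, substitute $u=\vartheta\lambda/2$, and use $\int_0^\infty(1-e^{-u^2})u^{-1-\nu}\dd u=\Gamma(1-\frac\nu2)/\nu$. The first two identities become \eqref{eq:moments}. The third becomes
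\[
\cH_\alpha=\frac{\nu\varrho_H}{\sqrt\pi}\Big(\frac\vartheta2\Big)^\nu\big(\e F(\eta)-\e F(-\eta)\big).
\]
This is \eqref{eq:exact}, because $2^{1-\nu}\,\Gamma(1-\frac\nu2)\,\Gamma(1/\alpha)=\sqrt\pi\,G(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bound}]
We use Descartes' rule of signs in the form recalled in Appendix~\ref{a:special}. Choose $A,B\in\R$ so that
\[
g(t):=-F(-t)-AF(t)+BK(t)
\]
satisfies $g(y)=g'(y)=0$. This linear system is nonsingular. Otherwise, a nontrivial combination of $F$ and $K$ would vanish at $0$ and doubly at $y$. Its derivative would then have two zeros, although it is the Laplace transform of a function with at most one sign change.

We have $g'(t)=\int_\R e^{tu-u^2}m(u)\dd u$, where $m(u)=|u|^{-\nu}$ for $u<0$ and $m(u)=Bu-Au^{-\nu}$ for $u>0$. The function $m$ changes sign at most twice. On the other hand, $g(0)=g(y)=0$, so $g'$ vanishes at some point of $(0,y)$ as well as at $y$. Hence $m$ has the sign pattern $+,-,+$, which forces $A,B>0$. Moreover, these two zeros of $g'$ are simple, there are no others, and $g'$ is positive beyond $y$. So on $[0,\infty)$ the function $g$ first increases from $0$, then decreases to $g(y)=0$, and then increases again. In particular, $g\ge0$ on $[0,\infty)$.

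By \eqref{eq:moments} and \eqref{eq:cond} we have $\e K(\eta)/\e F(\eta)\le K(y)/F(y)$. Since $\e g(\eta)\ge0$ and $B>0$,
\[
-\frac{\e F(-\eta)}{\e F(\eta)}\ge A-B\,\frac{K(y)}{F(y)}=-\frac{F(-y)}{F(y)}=\frac2{1+W(y)}-1 .
\]
Inserting this in \eqref{eq:exact} proves \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The case $\alpha=\frac32$ was treated in Section~\ref{s:num}. Let $\alpha\le\frac43$, that is, $x\le\frac14$. By Proposition~\ref{p:coupling}(ii) we may take $\varrho=(1+0.22x^2)^{-1}$. Put
\[
\mathsf w(x):=3.48-2.35x+8.3x^2 .
\]
In Appendix~\ref{a:calc} we verify that
\begin{equation}\label{eq:check1}
\varrho\,\vartheta^\nu G(x)>1+x^2\mathsf w(x),
\end{equation}
and that
\begin{equation}\label{eq:check2}
\text{some $y>0$ satisfies both \eqref{eq:cond} and }W(y)=x^2\mathsf w(x).
\end{equation}
The claim then follows from \eqref{eq:bound}.
\end{proof}

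\begin{proof}[Proof of Corollary~\ref{c:tube}]
Let $p(u):=\p(\max_{[0,T_\alpha]}Z>u)$ and $w_0(\lambda):=w(\sqrt2\lambda/\vartheta)$. By \eqref{eq:tilt},
\[
w_0(\lambda)=\lambda e^{-\lambda^2/2}\int_\R e^{\lambda u}p(u)\dd u,\qquad\lambda>0 .
\]
Under this transform, the operator $\lambda\partial_\lambda$ corresponds to $L:=-\partial_u^2-u\partial_u$. Since $\lambda\varphi=\lambda\partial_\lambda(1+\nu-\lambda\partial_\lambda)w$, formula \eqref{eq:rep} shows that the distribution $L(1+\nu-L)p$ is a multiple of the law of $-\eta/\sqrt2$. It therefore vanishes on $(0,\infty)$.

On that half-line, $p$ is thus a linear combination of $1$, $\overline\Phi(u)$, $e^{-u^2/4}D_\nu(u)$ and a solution that behaves like $u^{-1-\nu}$. The first and the last are excluded by \eqref{eq:pickands}, which also identifies the coefficient of $e^{-u^2/4}D_\nu(u)$. The case $u=0$ follows by right-continuity.
\end{proof}

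\appendix

\section{Special functions}\label{a:special}

\subsubsection*{Two classical facts}
If a piecewise continuous function $m\not\equiv0$ changes sign $n$ times, then $\int e^{tu}m(u)\dd u$, assumed to converge absolutely for all $t$, has at most $n$ real zeros counted with multiplicity \cite[Part~V]{PS}. If $a_j,b_j>0$ and $a_j/b_j$ increases, then $\sum a_js^j/\sum b_js^j$ increases in $s>0$, see \cite{BK}.

\subsubsection*{Parabolic cylinder function}
The equation $p''+up'+(1+\nu)p=0$ has the solution $e^{-u^2/4}D_\nu(u)\sim u^\nu e^{-u^2/2}$ and a second solution asymptotic to $u^{-1-\nu}$, as $u\to\infty$; see \cite{AS}.

\subsubsection*{Gamma quotients}
For $|z|<\frac12$,
\begin{equation}\label{eq:logG}
G(z)=\prod_{n\ge1}\Big(1+\frac{2z^2}{(n-z)(n+2z)}\Big),\qquad
\log G(z)=\sum_{j\ge2}\frac{\zeta(j)}j\big(1+(-2)^j-(-1)^j\big)z^j .
\end{equation}
Let $q:=\Gamma(x+\frac12)/(\sqrt\pi\,\Gamma(x+1))$ and $\tilde q:=(1+2x)q$. Then
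\[
\tilde q(x)=1+\frac1\pi\int_0^1(1-t^x)\,t^{1/2}(1-t)^{-3/2}\dd t,
\]
so $\tilde q'''>0$. We have $\tilde q'(0)=2-2\log2$, $\tilde q''(0)=-0.3334\ldots$ and $\tilde q(\frac14)=1.14413\ldots$ It follows that
\begin{equation}\label{eq:q}
1+0.6137x-0.167x^2\le\tilde q\le1+0.614x-0.148x^2,\qquad 0\le x\le\tfrac14 .
\end{equation}

\subsubsection*{Series for $F$ and $K$}
Let $(p)_j$ be the rising factorial, let $s=y^2$, and put
\begin{equation}\label{def:OP}
O_p:=\sum_{j\ge0}\frac{(p)_j\,s^j}{(2j+1)!},\qquad P_p:=2\sum_{j\ge0}\frac{(p+\frac12)_j\,s^j}{(2j+2)!} .
\end{equation}
Termwise integration gives $F(y)=\frac y2\Gamma(x)O_x+\frac{y^2}4\Gamma(x+\frac12)P_x$. The same formula with $x$ replaced by $1$ gives $K(y)$. Hence
\begin{equation}\label{eq:W}
W(y)=\frac{\sqrt\pi}2\,xq\,y\,\frac{P_x}{O_x},
\end{equation}
and condition \eqref{eq:cond} is equivalent to
\begin{equation}\label{eq:cond2}
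2xq\,\frac{O_1}{O_x}+W(y)\,\frac{P_1}{P_x}\ge\Big(\frac\vartheta\varrho-\nu\Big)\big(1+W(y)\big).
\end{equation}
The quotients $O_1/O_x$ and $P_1/P_x$ increase in $y$. Also $W(y)\to1$ as $y\to\infty$, because $F(-y)=o(F(y))$.

\section{Calculations}\label{a:calc}

\begin{proof}[Proof of Lemma~\ref{l:rk}]
Writing $u^{a-2}$ as a Laplace transform in \eqref{eq:fourier}, we find that
\begin{equation}\label{eq:rk}
r_k(a)=\Gamma(a+1)\sin\Big(\frac{\pi a}2\Big)(k\pi)^{1-a}\big(1-(-1)^k\ep_k(a)\big),
\end{equation}
where
\[
\ep_k(a):=\frac2\pi\sin\Big(\frac{\pi(a-1)}2\Big)\int_0^\infty\frac{z^{2-a}e^{-k\pi z}}{1+z^2}\dd z\in(0,1).
\]
Let $\ep:=\ep_k(\beta)$, $\ep':=\ep_k(\alpha)$ and $\sigma:=\cos\frac{\pi\delta}2$. We have to show that
\[
1-(-1)^k\ep'\ge(1-0.16\,\delta^2)\big(1-(-1)^k\ep\big)^2 .
\]
Since $\delta\le\frac14$, we have $\ep\le\delta(k\pi)^{-7/4}$. Furthermore,
\[
\ep'-2\ep=\frac4\pi\sin\Big(\frac{\pi\delta}2\Big)\int_0^\infty\frac{\sigma z^{1-2\delta}-z^{1-\delta}}{1+z^2}\,e^{-k\pi z}\dd z .
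\]

Let $k$ be even. With $n:=(1-2\delta)/\delta\ge2$,
\[
\max_{z>0}\big(\sigma z^{1-2\delta}-z^{1-\delta}\big)=\frac{\delta\,\sigma^{(1-\delta)/\delta}}{1-\delta}\Big(1+\frac1n\Big)^{-n}
\le\frac{4\delta}9\cdot\frac{e^{-\pi^2\delta(1-\delta)/8}}{1-\delta}\le0.471\,\delta,
\]
where the last step uses the log-convexity of the second factor on $[0,\frac14]$. Thus $\ep'-2\ep\le0.15\,\delta^2$ and $\ep\le0.041\,\delta$. This gives $(1-\ep)^2-(1-\ep')\le0.152\,\delta^2\le0.16\,\delta^2(1-\ep)^2$.

Let $k$ be odd. We have $z^{1-\delta}-\sigma z^{1-2\delta}\le\delta z(z-1)^++\frac{\pi^2\delta^2}8z^{1-2\delta}$, so
\[
2\ep-\ep'\le2\delta\Big(\frac{\delta e^{-\pi}}{2\pi^2}+\frac{\pi^{1/2}\delta^2}8\Big)\le0.116\,\delta^2 .
\]
Together with $\ep^2\le0.019\,\delta^2$, this gives $(1+\ep)^2-(1+\ep')\le0.135\,\delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:coupling}(ii)]
Here $\delta\le\frac16$. We have $\tan^2\frac{\pi\delta}2\le2.585\,\delta^2$ and
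\[
\frac{\Gamma(2+2\delta)}{\Gamma(2+\delta)^2}=\prod_{n\ge2}\Big(1+\frac{\delta^2}{n(n+2\delta)}\Big)\ge1+\delta^2\sum_{n\ge2}\frac1{n(n+\frac13)}\ge1+0.585\,\delta^2 .
\]
Hence we may take $\bk^2=1-2.2\,\delta^2$ in item (i). Put
\[
l:=\frac{2\delta(5+4\delta)}{3(3+2\delta)},\qquad m:=\frac{(1-2\delta)(7+2\delta)}{(3+2\delta)(5-2\delta)},\qquad c:=\frac{\bk l}{2m},\qquad v:=\frac{(c+\bk\beta/2)^2}H-\frac12 .
\]
Then $c\ge\bk\delta$, which implies $v\ge0$.

The function $\rho(u):=(\bk+cu^{1-\delta})/\sqrt{1+vu}$ is at most $1$, because $\bk u^\beta+cu^2\le d_v(u)\le u^H\sqrt{u+vu^2}$. Therefore
\[
1-\rho(u)=\frac{1+vu-(\bk+cu^{1-\delta})^2}{(1+\rho(u))(1+vu)}\le\frac{1+vu-(\bk+cu^{1-\delta})^2}{1+\bk}.
\]
Integrating against $Hu^{H-1}\dd u$, we obtain
\[
(1+\bk)(1-\varrho_H)\le(1-\bk^2)\Big(\frac12+\frac1{3+2\delta}\Big)+\frac{\bk^2\delta^2}{2(3+2\delta)}-\bk lc+mc^2 .
\]
Now $\bk lc-mc^2=\bk^2l^2/(4m)$, and
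\[
\frac{l^2}{4m}=\frac{\delta^2(125+150\delta-32\delta^3)}{9(1-2\delta)(21+20\delta+4\delta^2)}\ge\frac{\delta^2(5.95+\delta)}{9(1-2\delta)} .
\]
We also use $1.1+2.7/(3+2\delta)\le2-0.54\delta$ and $\bk^2/(1-2\delta)\ge1+2\delta+1.8\delta^2+3.6\delta^3$. This yields
\[
(1+\bk)(1-\varrho_H)\le\delta^2\big(1.339-1.973\delta-1.412\delta^2-2.58\delta^3\big).
\]
The product of the last bracket with $(1+2\delta)^2$ increases on $[0,\frac16]$, and is at most $1.705$ there. Since $x=2\delta/(1+2\delta)$ and $1+\bk\ge1.968$, we conclude that $1-\varrho_H\le0.2166x^2\le0.22x^2/(1+0.22x^2)$.
\end{proof}

In the rest of this appendix $0<x\le\frac14$ and $\varrho=(1+0.22x^2)^{-1}$.

\begin{proof}[Proof of \eqref{eq:check1}]
By \eqref{eq:logG}, $\log\vartheta$ is a power series in $\delta$ with nonnegative coefficients. Since $\nu\delta^2=x^2(1-4\delta^2)/4$,
\begin{align*}
\nu\log\vartheta&\ge\frac{x^2}4(1-4\delta^2)\big(1.6449+1.202\delta+2.164\delta^2+3.11\delta^3\big)\\
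&\ge\frac{x^2}4\big(1.6449+1.202\delta-5\delta^2\big)\ge x^2(0.411+0.06x).
\end{align*}
The first factor of the product in \eqref{eq:logG} is $1+A$, where $A:=2x^2/(1+x-2x^2)$. The logarithm of the remaining product is given by the series in \eqref{eq:logG} with $\zeta(j)-1$ in place of $\zeta(j)$. This series alternates and its terms decrease in absolute value, so it is at least $x^2(1.2898-0.4042x+0.273x^2)$. Hence
\[
\varrho\,\vartheta^\nu G(x)\ge(1+A)e^E,\qquad E:=x^2(1.48-0.345x+0.27x^2)\ge1.41x^2 .
\]
From $1+x-2x^2\le\frac98$ we get $A\ge\frac{16}9x^2$ and $A\ge x^2\big(2-2x+\frac89x^2(6-4x)\big)$. Using $e^E\ge1+E+E^2/2$, we conclude that
\[
\frac{\varrho\,\vartheta^\nu G(x)-1}{x^2}\ge3.48-2.345x+x^2\big(9.1-3.56x+1.76x^2\big)>\mathsf w(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:check2}]
Put $U:=15.3+39x^2$, and let $y_0>0$ be given by $s=y_0^2=x^2U/(1-x)$. Then $s<1.48$.

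\emph{Step 1: the series at $y_0$.} Bounding the tails in \eqref{def:OP} by geometric series, we get
\begin{gather*}
O_x\le1+\tfrac x6s+0.003s^2,\qquad P_x\le1+\tfrac s{16}+0.004s^2\le1+\tfrac s{10},\\
P_x-O_x\le\tfrac{1-2x}{24}s(1+0.053s)+0.0002s^3 .
\end{gather*}
Keeping only the first terms, we get
\[
O_1-O_x\ge\tfrac{1-x}6s\big(1+\tfrac{2+x}{20}s+\tfrac{s^2}{140}\big),\qquad P_1-P_x\ge\tfrac{1-x}{12}s\big(1+\tfrac s{10}\big).
\]
These estimates imply
\begin{equation}\label{eq:ratios}
\frac{O_1}{O_x}\ge1+\frac{x^2U}6\Big(1+\frac{6-7x}{60}s\Big)\ge1+\frac{x^2}6\big(15.3+61x^2+112x^4\big),\qquad
\frac{P_1}{P_x}\ge1+\frac{x^2U}{12}.
\end{equation}
The upper bound for $P_x-O_x$, divided by $x$, increases with $x$. Evaluating it at $x=\frac14$ gives $P_x/O_x\le1+0.136x$.

\emph{Step 2: choice of $y$.} By \eqref{eq:q} and Step 1, $(\tilde qP_x/O_x)^2\le1+1.5x+0.4345x^2$ at $y_0$. In view of \eqref{eq:W}, the inequality $W(y_0)\le x^2\mathsf w(x)$ follows from
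\begin{multline*}
(1-x)(1+2x)^2\mathsf w(x)^2-\frac\pi4U\big(1+1.5x+0.4345x^2\big)\\
\ge0.093+x\big(1.94-21.7x+54.5x^2\big)\ge0.093-0.23x>0 .
\end{multline*}
Since $W(y)\to1$ as $y\to\infty$, there is $y\ge y_0$ with $W(y)=x^2\mathsf w(x)$. By monotonicity, the lower bounds in \eqref{eq:ratios} remain valid at $y$.

\emph{Step 3: the condition at $y$.} Let $\mathsf r(x):=(\vartheta/\varrho-1)/x^2$. Since $\delta=x/(2-2x)$, the Taylor coefficients of $\mathsf r$ are nonnegative. The first three are $0.63123\ldots$, $0.97272\ldots$ and $1.9947\ldots$, and $\mathsf r(\frac14)<1.1113$. Hence
\[
\mathsf r(x)\le0.632+0.973x+2x^2+7.2x^3 .
\]
The difference of the two sides of \eqref{eq:cond2}, multiplied by $(1+2x)/x^2$, equals
\[
\frac2x\Big(\tilde q\,\frac{O_1}{O_x}-1-2x\Big)+\mathsf w(x)(1+2x)\Big(\frac{P_1}{P_x}-2x-x^2\mathsf r(x)\Big)-(1+2x)\mathsf r(x).
\]
By \eqref{eq:q} and \eqref{eq:ratios}, the first summand is at least
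\[
-2.7726-0.334x+\tfrac x3(1+0.57x)\big(15.3+61x^2+112x^4\big),
\]
and the second is at least $\mathsf w(x)(1-3.357x^2-0.38x^3)$. Collecting terms, we see that the whole expression is at least
\[
Q(x):=0.075+0.179x-4.43x^2+15.69x^3-29.8x^4+34x^5 .
\]
The derivative of $Q(x)/x^2$ is $-0.15x^{-3}-0.179x^{-2}+15.69-59.6x+102x^2$. It is at most $-18.75+15.69$ on $(0,\frac15]$ and at most $-12.4+7.9$ on $[\frac15,\frac14]$, so $Q(x)/x^2$ decreases. Since $Q(\frac14)>0.004$, we have $Q>0$ on $(0,\frac14]$, and \eqref{eq:cond2} holds.
\end{proof}

\end{document}
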